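\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
\textbf{\Large Any number of charged black holes\\[4pt] on the Taub-bolt instanton}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that five-dimensional Einstein-Maxwell-Dilaton theory, with any dilaton coupling, has static solutions describing any number $N$ of non-extremal spherical black holes on the Taub-bolt instanton, with no conical singularities. The electric potentials and the ratios of the temperatures can be chosen freely. The black holes sit on the bolt, near critical points of an explicit inverse-square energy, and $N\geq3$ distinguishable black holes have at least $(N-1)!/2$ equilibria. These solutions have only one spatial Killing field, and we obtain them by gluing rather than in closed form. In Einstein-Maxwell theory the black holes can be arbitrarily large: for any prescribed charges of one sign, equilibria exist at all sufficiently low temperatures. We also compute the charges and derive the Smarr relation.
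\end{abstract}

\section{Introduction}

Black holes attract each other, so it is hard to keep several of them at rest. In asymptotically flat spacetimes this expectation is a theorem. A static vacuum black hole in four dimensions is the Schwarzschild solution \cite{BM}, and in higher dimensions a static electrovacuum solution with non-degenerate horizons contains a single spherical black hole \cite{GIS}. The Majumdar-Papapetrou solutions escape this conclusion because all their black holes are extremal and the forces between them cancel \cite{Myers}.

A compact extra dimension changes the situation. Neutral black holes can be distributed around the Kaluza-Klein (KK) circle \cite{Dias}, or they can be held apart by a KK bubble, as Elvang and Horowitz showed for two black holes \cite{EH}. The generalized Weyl formalism \cite{ER} also gives longer chains \cite{EHO}. In five dimensions each new link of such a chain needs another bubble, and the inner horizons are rings.

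The static bubble is the Euclidean Schwarzschild instanton times a time direction. Chen and Teo \cite{CT} put black holes on other gravitational instantons, including Page's Taub-bolt instanton \cite{Page}, and a charged version was studied in \cite{NY}. Stelea, Dariescu and Dariescu \cite{SDD} then found a regular Einstein-Maxwell solution with two black holes of independent masses and charges on the Taub-bolt instanton. It was followed by a black ring \cite{ring} and a black Saturn \cite{KNS} with the same asymptotics. All these solutions have two commuting spatial symmetries, which force a spherical black hole to sit at a pole of the bolt. This leaves room for only two. Extremal black holes are not restricted in this way, since the Majumdar-Papapetrou ansatz works on any Ricci-flat base; see \cite{TIKM,Matsuno} for the Taub-bolt and Kerr-Taub-bolt bases.

In this paper we remove the restriction to two non-extremal black holes by giving up the axial symmetry. We place any number of them on the bolt, with independent charges of either sign, and we find the law that fixes their positions. We also allow any dilaton coupling. (In the dilatonic ansatz of \cite{SDD} the dilaton diverges on the horizons, and only the Einstein-Maxwell case is analysed there.) The construction has one small parameter, which measures the departure from extremality in units of the size of the bolt. The black holes may therefore be small, with arbitrary sub-extremal charges, or, in Einstein-Maxwell theory, large and cold. In the second regime we find equilibria with exactly prescribed charges and temperatures. To our knowledge, no solution with more than two non-extremal spherical charged black holes on this instanton has appeared before.

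Small black holes have been glued into dynamical spacetimes by Hintz \cite{Hintz}. The work closest to ours in method is that of McCormick \cite{McC}, who places neutral black holes along an axis of four-dimensional de Sitter space. Our gluing has the same scheme: a Riemannian metric with its own period at each horizon, the Einstein tensor with a divergence gauge, one obstruction for each translation, and a Brouwer argument. Here we must also handle charged black holes, the translation modes of a non-compact background, and a balance condition that is degenerate under rotations. The NUT charge and the large electric charges come from symmetry transformations, in the spirit of \cite{SDD}.

Section 2 describes these transformations and shows that they preserve regularity without axial symmetry. Section 3 studies the two building blocks, a single black hole and the KK bubble. In Section 4 we construct the multi-black hole solution, discuss particular cases and compute its charges. Section 5 contains our conclusions.

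\section{The solution generating technique}

We consider static electric solutions of the theory
\begin{equation}\label{L}
\mathcal L_5=\sqrt{-g}\Big[R-\tfrac12(\partial\phi)^2-\tfrac14e^{\alpha\phi}F_{(2)}^2\Big],
\end{equation}
written as
\begin{equation}
ds^2=-V^2dt^2+V^{-1}h,\qquad V=e^U,\qquad A_{(1)}=\Psi\,dt .
\end{equation}
Here $h$ is a four-dimensional Riemannian metric, and $U,\Psi,\phi$ vanish at infinity. Define $b$ and $\Phi=(X,Y,Z)$ by
\begin{equation}
b=\frac4{4+3\alpha^2},\qquad U=bX+(1-b)Z,\qquad \phi=\frac{3\alpha b}2(Z-X),\qquad\Psi=\sqrt{3b}\,Y,
\end{equation}
so that $X=U-\alpha\phi/2$. For $\alpha=0$ we drop $\phi$ and $Z$. The reduced Lagrangian is $\sqrt h\,[R(h)-\frac32\langle\partial\Phi,\partial\Phi\rangle]$. Thus $\Phi$ is a harmonic map, and
\begin{equation}\label{red}
\mathrm{Ric}(h)=\tfrac32\langle d\Phi,d\Phi\rangle,\qquad \langle d\Phi,d\Phi\rangle=b\,(dX^2-e^{-2X}dY^2)+(1-b)\,dZ^2 .
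\end{equation}

Regularity is most easily expressed with the Riemannian metric $g=V^2d\tau^2+V^{-1}h$. A horizon $V=0$ is regular, with surface gravity $\kappa_i$ and potential $\Psi_i$, if $g$, $\phi$ and $(\Psi-\Psi_i)d\tau$ are smooth there when $\tau$ has period $2\pi/\kappa_i$. This is the usual condition for a non-degenerate Killing horizon. It is local, so the $\kappa_i$ need not be equal. Note that $V^2d\tau$ is a smooth one-form, and that a smooth $\tau$-independent function vanishing on the horizon is $V^2$ times a smooth function.

The first transformation is that of Harrison \cite{Har}. With $a_\pm=Y\pm e^X$, the $(X,Y)$ part of the target metric is $-4b\,da_+da_-/(a_+-a_-)^2$. It is invariant under
\begin{equation}\label{Har}
a_\pm\to\frac{a_\pm\cosh\beta+\sinh\beta}{a_\pm\sinh\beta+\cosh\beta},
\end{equation}
and we keep $h$ and $Z$ fixed. Then $X\to X-\ln\Gamma$, where
\[
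\Gamma=(\cosh\beta+a_+\sinh\beta)(\cosh\beta+a_-\sinh\beta)=(\cosh\beta+Y\sinh\beta)^2-V^2e^{-\alpha\phi}\sinh^2\beta .
\]
Suppose that $Y=\tanh\beta_i$ on the $i$-th horizon. The field equations give $\Delta_ha_\pm=\pm2|da_\pm|^2/(a_+-a_-)$, and $a_\pm\to\pm1$ at infinity. By the maximum principle $|a_\pm|\le1$, so $\Gamma>0$ \emph{for every} $\beta$. The function $\Gamma$ is smooth, with a constant value $\Gamma_i$ on the $i$-th horizon. If the new time is written as $\Gamma_i^{3b/2}\tau$, the new metric is
\[
\Gamma^bg+\big(\Gamma_i^{3b}\Gamma^{-2b}-\Gamma^b\big)V^2d\tau^2 .
\]
The bracket vanishes on the horizon, so this metric is smooth. The new $\phi$ and $Y$ are smooth as well, and $Y$ is constant on the horizon. The horizon therefore stays regular, with
\begin{equation}\label{boost}
\beta_i\to\beta_i+\beta,\qquad\kappa_i\to\kappa_i\,\Gamma_i^{-3b/2},\qquad\Gamma_i=\frac{\cosh^2(\beta+\beta_i)}{\cosh^2\beta_i}.
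\end{equation}

The second transformation adds the NUT charge. Suppose that the solution is independent of a coordinate $y\sim y+4\pi$, with
\[
h=f\,dy^2+f^{-1}\gamma .
\]
Assume that $f\to1$ at infinity and that the $y$-circle closes smoothly on a bolt. Then $\ln f$ is harmonic for $\gamma$, so $f<1$ and the two-form $\Omega=*_\gamma d\ln f$ is closed. For $A^2-C^2=1$, the metric
\begin{equation}\label{Ehl}
h'=\frac f\Sigma\,(A^2dy+\omega)^2+\frac\Sigma f\,\gamma,\qquad\Sigma=A^2-C^2f^2,\qquad d\omega=2AC\,\Omega,
\end{equation}
solves (\ref{red}) with the same $\Phi$. This is the Ehlers transformation, in the form used for Weyl solutions in \cite{SSW,SDD}. It needs no axial symmetry. After reduction on $y$, the function $f$ and the twist potential $\zeta$ form a harmonic map with target metric $(df^2-d\zeta^2)/2f^2$, and (\ref{Ehl}) is the isometry (\ref{Har}) applied to $\zeta\pm f$.

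To check regularity, let $F=g_{yy}$, so that $f=VF$. In five-dimensional terms $\Omega=\pm\iota_\tau\iota_y*_g(dV/V+dF/F)$. This is a constant linear combination of $\iota_y*_gd(V^2d\tau)$ and $\iota_\tau*_gd(Fdy)$, so it is smooth on the horizons, on the bolt and where they meet. Locally it has a smooth invariant primitive $\omega$ with $\iota_y\omega=\iota_\tau\omega=0$. If the new time is written as $A\tau$, the new metric is
\[
\Sigma g+C^2F^2(V^2d\tau)^2+\frac{C^2V^2F(A^2+\Sigma)}\Sigma(Fdy)^2+\frac{2A^2}\Sigma(Fdy)\,\omega+\frac F\Sigma\,\omega^2 .
\]
Every term is smooth, and the sum is positive definite also where $V$ or $F$ vanishes. Hence there are no conical singularities, and $\kappa_i\to\kappa_i/A$.

In our application the orbit space is topologically the exterior of a ball in $\mathbb R^3$. Let $\mathcal F$ be the flux of $\Omega$ through a large sphere. Two local choices of $\omega$ differ by the differential of an invariant function, which is absorbed by a shift of $y$. The patches form a manifold with Euler number one precisely when $2AC\mathcal F$ equals the period of $\chi=A^2y$, that is, when
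\begin{equation}\label{quant}
\frac CA=\frac{2\pi}{\mathcal F}.
\end{equation}
This has a solution whenever $\mathcal F>2\pi$. The circle at infinity then has length $L=4\pi A^2$.

\section{A single black hole and the Kaluza-Klein bubble}

Our first building block is the static bubble, with $\Phi=0$ and
\begin{equation}
h_0=\Big(1-\frac1r\Big)dy^2+\frac{dr^2}{1-1/r}+r^2d\Omega_2^2 .
\end{equation}
Its bolt $r=1$ is the unit sphere. Here $\mathcal F=4\pi$, so (\ref{quant}) gives $A^2=4/3$ and $C^2=1/3$. In the coordinate $r+\frac13$, the metric (\ref{Ehl}) is then the Taub-bolt instanton with NUT charge $2/3$.

We shall need the decaying harmonic function with a pole at a point $p$ of the bolt. If $\vartheta$ is the angle from $p$, direct substitution shows that it is
\begin{equation}\label{G}
G_p=\frac1{2(2r-1-\cos\vartheta)} .
\end{equation}
It behaves as $\mathrm{dist}(\cdot,p)^{-2}$ near $p$. At another point $q$ of the bolt it equals $|p-q|^{-2}$, where $|p-q|$ is the chordal distance.

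The second building block is the charged black hole of \cite{GM}. In isotropic coordinates on $\mathbb R^4$, the Tangherlini solution is
\[
h=\Big(1-\frac{\mu^2}{r^4}\Big)\delta,\qquad X=Z=\ln\frac{r^2-\mu}{r^2+\mu},\qquad Y=0 .
\]
Applying (\ref{Har}) gives the black hole with parameters $(\mu,\beta)$. It has $\kappa=(2\sqrt\mu\cosh^{3b}\beta)^{-1}$ and
\begin{equation}\label{far}
\Phi=-\frac{2\mu}{r^2}\,\mathbf t(\beta)+O(r^{-4}),\qquad\mathbf t(\beta)=(\cosh2\beta,\,-\sinh2\beta,\,1).
\end{equation}

From now on, fields are called static if they are invariant under shifts and reflection of $\tau$, with the gauge potential odd under the reflection. On the bubble we also require invariance under shifts and reflection of $y$. Integrals are taken with the volume of $g$ per unit $\tau$. Decay estimates include derivatives, each of which gains a power of $1/r$.

\subsection{Static perturbations}

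The following form of perturbative uniqueness is essentially known \cite{IK,Kodama}. We give a short proof, since we need a smooth gauge vector with controlled growth.

\begin{lemma}\label{vac}
Let $m=2$ or $3$, and let $g=f_md\tau^2+dr^2/f_m+r^2d\Omega_m^2$, with $f_m=1-r^{1-m}$, be the smooth Euclidean Schwarzschild metric. Let $k=O(r^{-\nu})$, $0<\nu<1$, be a smooth static solution of the linearized vacuum equations containing finitely many spherical harmonics. Then $k=\mathcal L_\xi g$ for a smooth static vector field $\xi=O(r^{1-\nu})$.
\end{lemma}

\begin{proof}
We treat each mode separately. The amplitude of a tensor mode obeys the massless scalar equation \cite{IK}, so it vanishes by the maximum principle. In a vector mode with harmonic $\mathbb V_A$, a smooth gauge vector $\eta(r)\mathbb V^A$ removes $k_{rA}$. Nothing is left for $l=1$. For $l\ge2$ what is left is $r^2\tilde\eta(r)\nabla_{(A}\mathbb V_{B)}$, and the $rA$ equation makes $\tilde\eta$ constant, which is again pure gauge. For $l=0$, the linearized Birkhoff theorem leaves only a rescaling of $\tau$ and a change of mass. Decay excludes the first. The second changes the surface gravity, which a smooth $k$ cannot do.

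For scalar modes with $l\geq1$, put $u=\frac12\ln f_m$ and $c=m/(m-1)$. The reduced metric is
\[
e^{2u/(m-1)}(dr^2/f_m+r^2d\Omega_m^2)=ds^2+R^2d\Omega_m^2 .
\]
It satisfies $\mathrm{Ric}=c\,du^2$ and $\Delta u=0$. With $'=d/ds$ and $H=R'/R>0$, the Gauss equation reads $m(m-1)(H^2-R^{-2})=cu'^2$.

Let $S$ be a harmonic with eigenvalue $\Lambda=l(l+m-1)$. Choose a gauge in which the perturbations of $u$ and of the reduced metric are $vS$ and $(P\,ds^2+BR^2d\Omega_m^2)S$. The Codazzi, Gauss and Laplace equations become
\begin{align}
B'-HP&=-\frac{2c}{m-1}u'v,\label{e1}\\
(m-1)(\Lambda-m)\frac B{R^2}-cu'^2P&=-2cu'(v'+mHv),\label{e2}\\
v''+mHv'-\frac\Lambda{R^2}v+\tfrac12u'(mB-P)'&=0.\label{e3}
\end{align}
For $l=1$ we can also set $v=0$, using a smooth multiple of $Sf_m\partial_r$, before removing $k_{rA}$ with a vector $\eta(r)\nabla S$. Then (\ref{e2}) gives $P=0$ and (\ref{e1}) makes $B$ constant. A constant $\eta$ removes it.

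For $l\ge2$ this is the Regge-Wheeler gauge. Its gauge vector is a local expression in $k$, so smoothness and decay are preserved. The trace-free angular equation gives $P=-(m-2)B$. Eliminating $B$ we find $v''+\mathsf pv'-\mathsf qv=0$, with
\[
\mathsf p=mH+\frac{2c(m-1)(m-2)Hu'^2}{\Pi},\qquad
\mathsf q=\frac\Lambda{R^2}+\frac{2c(m-1)[\Lambda-m(m-1)]u'^2}{R^2\,\Pi},
\]
where $\Pi=(m-1)(\Lambda-m)R^{-2}+(m-2)cu'^2>0$. Since $\Lambda\ge2(m+1)>m(m-1)$, we have $\mathsf q>0$. Hence $e^{\int\mathsf p}vv'$ is non-decreasing. It tends to zero at the horizon, because $\mathsf p\geq mH$ and $R^mv'=r^mf_m\partial_rv$. So $v^2$ is non-decreasing, and decay forces $v=0$. Then $B=P=0$ by (\ref{e2}).

Thus $k=\mathcal L_\xi g$. The identity $\nabla\nabla\xi=\mathrm{Riem}*\xi+\nabla k$ holds schematically, with $\mathrm{Riem}=O(r^{-3})$. Integrating it along rays shows that $\nabla\xi$ is bounded, and then that it equals a constant antisymmetric matrix up to $O(r^{-\nu})$. Subtracting the corresponding rotation gives the stated growth.
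\end{proof}

\subsection{The zero modes}

Let $\cE=\mathrm{Ein}(g)-T$ be the Einstein equation for $g$, with gauge potential $i\Psi d\tau$. It satisfies $\dv\cE=0$ whenever the Maxwell and dilaton equations hold. Write $\cD\xi=\frac12\mathcal L_\xi g$, and let $\psi=(k,\dot\Psi d\tau,\dot\phi)$ be a static perturbation. Let $\cP\psi$ denote the linearized field equations, with $-\cD(\dv k)$ added to the Einstein part.

At a solution $\cP$ is formally self-adjoint, being the Hessian of the action plus a symmetric term. It is also elliptic. The matter equations are of Laplace type, since static gauge potentials are co-closed. If the symbol of the metric part annihilates $k$, contraction with the covector shows that $k$ is transverse, and the symbol of the Ricci tensor then gives $k=0$.

We use two standard facts about second-order elliptic systems, with $n=3$ or $4$.
\begin{itemize}
\item[(A)] Suppose that the system approaches a homogeneous constant-coefficient system on $\mathbb R^n$ at the rate $r^{2-n}$. For $0<\nu<n-2$ it is Fredholm between the H\"older spaces of fields $O(r^{-\nu})$ and sources $O(r^{-\nu-2})$. Its kernel is independent of $\nu$, and its index is zero if it is formally self-adjoint. A homogeneous solution that is $O(r^\theta)$, $\theta<1$, is a constant plus $O(r^{-\nu})$ \cite{LM}.
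\item[(B)] For a homogeneous constant-coefficient system, a solution on $\mathbb R^n\setminus\{0\}$ bounded by a multiple of $r^{-\nu}$, with $0<\nu<2$ and $\nu\neq1$, vanishes. Indeed, it is a finite sum of polynomials and derivatives of the fundamental solution, all of integer degree. In dimension four, an isolated singularity $O(r^{-\nu})$ with $\nu<2$ is removable, also for variable coefficients.
\end{itemize}
On invariant fields, (A) applies with $n=3$ to the bubble and with $n=4$ to the black hole.

\begin{lemma}\label{zero}
On either building block, and for static fields decaying like a negative power of $r$, the following hold.
\begin{itemize}
\item[(i)] If $\dv\cD\xi=0$, then $\xi=0$. For each $e\in\mathbb R^n$ there is a unique non-decaying solution $\xi_e=e+O(r^{-\nu})$, for all $\nu<n-2$.
\item[(ii)] There is a radial cut-off $\eta\geq0$, supported in an annulus away from the bolt or horizon, such that $\Theta(e)=\eta\,\cD\xi_e$ satisfies $\int\Theta(e)\cdot\cD\xi_{e'}=e\cdot e'$.
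\item[(iii)] If $\cP\psi=\Theta(\lambda)$ and $\int k\cdot\Theta(e)=0$ for all $e$, then $\psi=0$ and $\lambda=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By (A), a decaying solution of $\dv\cD\xi=0$ falls off fast enough to integrate by parts, so $\cD\xi=0$. A static Killing field preserves $V$, and on the bubble also $f$. It is therefore tangent to the spheres, and so is a rotation. It can neither decay nor tend to a non-zero constant. This proves injectivity, and (A) then gives $\xi_e$. It also shows that $\cD\xi_e$ does not vanish identically at large $r$ when $e\ne0$. By rotational symmetry the matrix in (ii) is a positive multiple of the identity, which we normalize.

For (iii), let $\psi_e$ be the Lie derivative of the background fields along $\xi_e$. Then $\cP\psi_e=0$ and $\psi_e=O(r^{-1-\nu})$. Pairing the equation with $\psi_e$ produces no boundary term and gives $\lambda\cdot e=0$. So $\cP\psi=0$. The linearized Bianchi identity gives $\dv\cD(\dv k)=0$, whence $\dv k=0$ by (i). Thus $\psi$ solves the linearized field equations. It contains finitely many harmonics, since the kernel of $\cP$ is finite-dimensional and rotation invariant.

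On the bubble, $\dot\Phi$ is harmonic and hence zero, and Lemma \ref{vac} with $m=2$ applies to $\dot h$.

On the black hole we apply the linearization of (\ref{Har}) with parameter $-\beta$. By Section 2 this gives a smooth decaying perturbation of the Tangherlini solution, for which the three fields decouple. The maximum principle gives $\dot\phi=0$. It also gives $\dot\Psi=0$, because $\dot\Psi$ vanishes on the horizon. Lemma \ref{vac} with $m=3$ applies to the metric. Since (\ref{Har}) commutes with diffeomorphisms, the original perturbation is pure gauge too.

In both cases $\psi$ is the Lie derivative along a field $\xi$ of sublinear growth, and $\dv k=0$ means $\dv\cD\xi=0$. By (A) and (i), $\xi=\xi_e$ for some $e$. The orthogonality condition gives $e=0$.
\end{proof}

\section{Many black holes on the Taub-bolt instanton}

Fix $\alpha$, an integer $N\ge2$, and numbers $\mu_i>0$ and $\beta_i\in\mathbb R$. For distinct points $p=(p_1,\dots,p_N)$ of the unit sphere define
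\begin{equation}\label{E}
E(p)=\sum_{i<j}\frac{c_{ij}}{|p_i-p_j|^2},\qquad c_{ij}=\mu_i\mu_j\big[b\cosh2(\beta_i-\beta_j)+1-b\big]>0 .
\end{equation}
We call $p^0$ \emph{balanced} if it is a critical point of $E$ that is non-degenerate modulo rotations, either among all configurations or among those on the equator. Section 4.3 shows that balanced configurations exist for all values of the parameters.

\begin{theorem}
Let $p^0$ be balanced. There is $\eps_0>0$ such that, for $0<\eps<\eps_0$ and every $\beta\in\mathbb R$, the theory (\ref{L}) has a static solution with the following properties.
\begin{itemize}
\item[(a)] Its time slice is the Taub-bolt manifold with $N$ balls removed, centred on the bolt at points $p^\eps\to p^0$. It is smooth everywhere. Up to terms $O(r^{-3/4})$ it approaches the KK monopole of unit charge, with circle length $L=4\pi A^2$, where $A^2\to4/3$ as $\eps\to0$.
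\item[(b)] The boundaries are regular non-degenerate $S^3$ horizons, with
\begin{equation}\label{data}
\Psi_i=\sqrt{3b}\,\tanh(\beta+\beta_i),\qquad\kappa_i=\frac1{2A\eps\sqrt{\mu_i}\,\cosh^{3b}(\beta+\beta_i)} .
\end{equation}
\item[(c)] On compact sets away from the centres, $h$ converges to the Taub-bolt metric. There, for fixed $\beta$,
\begin{equation}\label{Phi}
\Phi=-2\eps^2\sum_i\mu_i\,\mathbf t(\beta+\beta_i)\,G_{p_i}+o(\eps^2).
\end{equation}
\end{itemize}
\end{theorem}

The proof occupies the next two subsections. We first construct a solution on the bubble with $\beta=0$, and then apply the transformations of Section 2. All fields are static and invariant under shifts and reflection of $y$. In the equatorial case they are also invariant under reflection in the equator. All estimates are uniform for $(p,\mu_i,\beta_i)$ in compact sets.

\subsection{The seed solution}

Let $r_i$ be the $h_0$-distance from $p_i$. In normal coordinates at $p_i$, shifts of $y$ are rotations of the plane normal to the bolt, and $h_0-\delta=O(r_i^2)$. We centre the black hole $(\eps^2\mu_i,\beta_i)$ at the origin of these coordinates, and define approximate fields, with metric $\tilde g$, as follows.
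\begin{itemize}
\item For $r_i\le R_0\eps$, with $R_0$ large and fixed, they are those of the black hole.
\item Between $R_0\eps$ and $2R_0\eps$ we switch on the term $h_0-\delta$ with a cut-off.
\item Further out they are those of the bubble plus the difference between the black hole and flat space. This difference is cut off at a small fixed distance from $p_i$.
\end{itemize}
Both building blocks are exact solutions. The error in the field equations thus comes from products of the two deviations from flatness and from the cut-offs. It is $O(\eps^2/r_i^2)$ near $p_i$ and zero elsewhere.

Let $\varrho$ be a positive function comparable to $r_i$ near the $i$-th hole and to $r$ away from the holes. Put
\[
w=\varrho^{-1/4}\quad(\varrho\le1),\qquad w=\varrho^{-3/4}\quad(\varrho\ge1).
\]
For $j=0,\dots,3$, let $\|\cdot\|_j$ be the supremum of $\varrho^j/w$ times the scale-invariant $C^{3-j,1/2}$ norm on balls of radius comparable to $\varrho$. Short circles are unwrapped, and near a horizon we use the smooth charts belonging to its period of $\tau$. In this notation the error has $\|\cdot\|_2$ norm at most $C\eps^2$.

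Let $\Theta_0$ be the tensor of Lemma \ref{zero} for the bubble. Let $\Theta_i$ be that of the black hole $(\mu_i,\beta_i)$, transplanted to the scale $\eps$ with its orthonormal components multiplied by $\eps^{-3}$. We take $R_0$ large enough that its support lies in $r_i<R_0\eps$. The symmetries restrict the argument $\lambda_i$ of $\Theta_i$ to be tangent to the bolt. In the equatorial case $\lambda_i$ is tangent to the equator and $\lambda_0$ lies in its plane. Write
\[
\lambda'=(\lambda_1,\dots,\lambda_N),\qquad|\lambda|_*=|\lambda_0|+\eps^{-3/4}|\lambda'| .
\]

We look for a correction $\psi$ to the approximate fields, with $g=\tilde g+k$, such that the Maxwell and dilaton equations hold exactly and
\begin{equation}\label{star}
\cE=\cD W+\sum_{i=0}^N\Theta_i(\lambda_i),\qquad W=\dv_{\tilde g}k,\qquad\int k\cdot\Theta_i(e)=0\ \text{ for all }i,e .
\end{equation}
Here $\cE$ and $\cD$ refer to $g$. Let $\cP$ now be the operator of Section 3.2 at the approximate fields.

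\begin{lemma}\label{est}
For small $\eps$, and for $\psi$ obeying the orthogonality conditions in (\ref{star}),
\begin{equation}\label{est1}
\|\psi\|_0+|\lambda|_*\le C\,\Big\|\cP\psi-\sum_i\Theta_i(\lambda_i)\Big\|_2 .
\end{equation}
If $\|g-\tilde g\|_0=O(\eps^2)$, then every invariant $W$ with $\|W\|_1<\infty$ satisfies
\begin{equation}\label{est2}
\|W\|_1+|\lambda_0|\le C\,\big\|\dv\big(\cD W+\Theta_0(\lambda_0)\big)\big\|_3 .
\end{equation}
The constants do not depend on $\eps$.
\end{lemma}

\begin{proof}
If (\ref{est1}) fails, there is a sequence $\eps\to0$ along which the left side is $1$ and the norm on the right tends to zero. Schauder estimates let us take limits along a subsequence.

Away from the centres, $\psi$ converges to a solution of $\cP\psi=\Theta(\lambda_0)$ on the punctured bubble. It is $O(r^{-3/4})$ at infinity and $O(r_i^{-1/4})$ at the punctures, so it is smooth by (B). Near the $i$-th hole, after rescaling lengths by $\eps$, the field $\eps^{1/4}\psi$ converges to a solution of $\cP\psi=\Theta(\lim\eps^{-3/4}\lambda_i)$ which is $O(r^{-1/4})$. These limits retain the orthogonality conditions. By Lemma \ref{zero}(iii) they vanish, and $|\lambda|_*\to0$.

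The Schauder estimate now implies that $|\psi|/w$ stays away from zero along some sequence of points. These points must enter a neck $\eps\ll r_i\ll1$ or escape to infinity. Rescaling by their value of $\varrho$ gives a non-zero solution of the flat system. It lives either on $\mathbb R^4\setminus\{0\}$, bounded by $Cr^{-1/4}$, or on $\mathbb R^3\setminus\{0\}$, bounded by $Cr^{-3/4}$. Both contradict (B).

The proof of (\ref{est2}) is the same, with exponents $5/4$ and $7/4$. The limits on the black holes vanish by Lemma \ref{zero}(i). The limit on the bubble is a smooth solution of
\begin{equation}\label{outer}
\dv\big(\cD W+\Theta(\lambda_0)\big)=0,\qquad W=O(r^{-7/4}).
\end{equation}
At this rate of decay we can pair with $\xi_e$ and integrate by parts twice without boundary terms. This gives $\lambda_0\cdot e=0$ for all $e$, and then $W=0$.
\end{proof}

The operator $\cP$ differs from a formally self-adjoint one by compactly supported terms of lower order. By (A) it has index zero. The different periods of $\tau$ do not affect this, since the proof of (A) patches local parametrices, which can be averaged over the circles. We have added as many multipliers as orthogonality conditions. So (\ref{est1}) shows that the linear part of (\ref{star}) has a uniformly bounded inverse.

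The nonlinear remainder $\mathcal N$ satisfies
\[
\|\mathcal N(\psi)-\mathcal N(\bar\psi)\|_2\le C\eps^{-1/4}\big(\|\psi\|_0+\|\bar\psi\|_0\big)\|\psi-\bar\psi\|_0 ,
\]
because $w\le C\eps^{-1/4}$. The contraction principle therefore gives a solution of (\ref{star}) with
\begin{equation}\label{size}
\|\psi\|_0+|\lambda|_*\le C\eps^2 .
\end{equation}
It is smooth by elliptic regularity. In particular its horizons are regular, with exactly the surface gravities and potentials of the inserted black holes. It depends continuously on $(p,\mu_i,\beta_i)$, once the function spaces are identified by rotations and dilations near the holes.

Since the matter equations hold, $\dv\cE=0$. Then (\ref{est2}) gives $\|W\|_1+|\lambda_0|\le C\eps^{-3/4}|\lambda'|$, and hence
\begin{equation}\label{Ebound}
|\cE|\le C\eps^{-3/4}|\lambda'|\,w\varrho^{-2}.
\end{equation}
We thus have a solution of all the field equations as soon as $\lambda'=0$.

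\subsection{The equilibrium conditions}

We compute $\lambda'$ from surface integrals, as in the method of Einstein, Infeld and Hoffmann \cite{EIH}. Let $K$ be a rotational Killing field of $h_0$. In the equatorial case we take the rotation along the equator. The values $K(p_i)$ span the directions allowed for $\lambda_i$. For a small fixed $\rho$, let $J_i$ be the outward flux of the current $\cE(K,\cdot)$ through the sphere $r_i=\rho$. The divergence of this current is $\cE\cdot\cD K$.

Varying the five-dimensional and the reduced actions with respect to $h$ shows that the flux through any such surface, with unit normal $\hat n$, can also be written as
\begin{equation}\label{flux}
\oint\big[\mathrm{Ein}(h)-T_h\big](K,\hat n)\,dA_h,\qquad T_h=\tfrac32\Big[\langle d\Phi,d\Phi\rangle-\tfrac12h\operatorname{tr}_h\langle d\Phi,d\Phi\rangle\Big].
\end{equation}
The part of (\ref{flux}) linear in $h-h_0$ vanishes on every closed hypersurface. Indeed, the linearized current is conserved for any perturbation, and the perturbation can be cut off on one side of the surface. So (\ref{flux}) is at least quadratic in $h-h_0$ and $\Phi$.

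\medskip
\emph{The flux measures the multiplier.} We claim that
\begin{equation}\label{J1}
J_i=\lambda_i\cdot K(p_i)+o(|\lambda'|).
\end{equation}
We may assume $\lambda'\neq0$. For large $R$ and $R\eps\le r_i\le\rho$ we have $|\cD K|\le C\eps^2r_i^{-3}$. By (\ref{Ebound}), $J_i$ differs from the flux through $r_i=R\eps$ by at most $C|\lambda'|R^{-5/4}$.

Now rescale lengths by $\eps$ and divide by $|\lambda'|$. Along a subsequence, $K$ tends to the constant $e=K(p_i)$, and $\cE$ tends to a divergence-free tensor on the black hole,
\[
\hat\cE=\cD\hat W+\Theta(\hat\lambda_i),\qquad \hat W=O(r^{-5/4}),\qquad\hat\lambda_i=\lim\lambda_i/|\lambda'| .
\]
As $R\to\infty$ we may replace $e$ by $\xi_e=e+O(r^{-7/4})$ in its flux. The flux then tends to $\int\hat\cE\cdot\cD\xi_e=\hat\lambda_i\cdot e$, since the term with $\hat W$ integrates to zero. This proves (\ref{J1}).

\medskip
\emph{The total torque vanishes.} The flux through a large sphere is quadratic, so it is $O(r^2\cdot r\cdot r^{-7/2})$ and tends to zero. Outside the spheres $r_i=\rho$ we have $|\cD K|\le C\eps^2r^{-3/4}$. By (\ref{Ebound}), the integral of $\cE\cdot\cD K$ over this region converges and is $O(\eps^{5/4}|\lambda'|)$. With (\ref{J1}) this gives
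\begin{equation}\label{torque}
\sum_{i=1}^N\lambda_i\cdot K(p_i)=o(|\lambda'|).
\end{equation}

\medskip
\emph{The flux is the force.} By (\ref{size}), any limit of $\eps^{-2}(W,\lambda_0)$ solves (\ref{outer}) and therefore vanishes. So $\cE=o(\eps^2)$ on compact sets away from the centres, and any limit of $\eps^{-2}\Phi$ is harmonic there. By (\ref{far}) and (\ref{size}), this limit decays at infinity and equals $-2\mu_i\mathbf t(\beta_i)r_i^{-2}+O(r_i^{-1/4})$ near $p_i$. These properties determine it, which proves (\ref{Phi}) for $\beta=0$, with derivatives.

The reduced metric of a single black hole has no $r^{-2}$ term. Hence $h-h_0=O(\eps^2\rho^{-1/4})$ near $r_i=\rho$, once $\eps$ is small compared with $\rho$. The quadratic contribution of $\mathrm{Ein}(h)$ to $J_i$ is then
\[
O(\rho^3\cdot\eps^4\rho^{-5/2})=O(\eps^4\rho^{1/2}).
\]

For the matter contribution put $G_j=G_{p_j}$. At $\Phi=0$ we have $\mu_j\mu_l\langle\mathbf t(\beta_j),\mathbf t(\beta_l)\rangle=c_{jl}$, so
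\[
T_h=6\eps^4\sum_{j,l}c_{jl}\Big[dG_j\,dG_l-\tfrac12(dG_j\cdot dG_l)\,h_0\Big]+o(\eps^4).
\]
The divergence of the bracket is $\frac12(\Delta G_j\,dG_l+\Delta G_l\,dG_j)$, and $\Delta G_i=-4\pi^2\delta_{p_i}$. The two terms pairing $i$ with $l\neq i$ therefore give the flux $-24\pi^2\eps^4c_{il}K(G_l)(p_i)$. Terms not involving $i$ give nothing. The flux of the term $j=l=i$ is a linear function of $K\in\mathfrak{so}(3)$, invariant under the stabilizer $O(2)$ of $p_i$, so it vanishes. Using (\ref{G}),
\[
\eps^{-4}J_i=24\pi^2K(p_i)\cdot\nabla_iE+O(\rho^{1/2})+o(1).
\]
Comparison with (\ref{J1}) first gives $\lambda'=O(\eps^4)$. Letting $\eps\to0$ and then $\rho\to0$, we arrive at
\begin{equation}\label{force}
\lambda_i=24\pi^2\eps^4\,\nabla_iE+o(\eps^4).
\end{equation}
In particular, the solutions of (\ref{star}) with $\lambda'=0$ can accumulate only at critical points of $E$.

\medskip
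\emph{Choice of the positions.} Take a small ball $\mathcal S$ of configurations through $p^0$, complementary to its orbit under rotations. Regard $\eps^{-4}\lambda'$ as a continuous one-form on $\mathcal S$. By (\ref{force}) it converges uniformly to $24\pi^2\,dE|_{\mathcal S}$, which has a non-degenerate zero at $p^0$. By Brouwer's degree, it vanishes at points $p^\eps\to p^0$.

At such a point $\lambda'$ annihilates the tangent space of $\mathcal S$. By (\ref{torque}) it is $o(|\lambda'|)$ on the rotations, which span the remaining directions. Hence $\lambda'=0$ for small $\eps$, and (\ref{Ebound}) gives $\cE=0$.

We have obtained a regular solution on the bubble. Its flux $\mathcal F$ tends to $4\pi$, so (\ref{quant}) can be solved, with $A^2\to4/3$. The transformation (\ref{Ehl}) twists the normal bundle of the bolt to Euler number one. It does not change the topology near a horizon, where $\omega$ can be chosen globally. At infinity $\omega$ is the monopole potential up to $O(r^{-3/4})$.

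Finally we apply (\ref{Har}), which is allowed for every $\beta$. It leaves $h$ unchanged and, to first order in $\Phi$, takes $\mathbf t(\beta_i)$ to $\mathbf t(\beta+\beta_i)$. Equation (\ref{boost}) gives (\ref{data}). This completes the proof of the theorem. Omitting (\ref{Ehl}) gives the same result on the KK bubble, with $A=1$.

\subsection{Particular cases}

Consider first black holes on the equator, at angles $\theta_1<\dots<\theta_N<\theta_1+2\pi$. Then
\[
E=\sum_{i<j}\frac{c_{ij}}{4\sin^2\frac12(\theta_j-\theta_i)} .
\]
The function $\sin^{-2}(\theta/2)$ has a positive second derivative on $(0,2\pi)$ and diverges at both ends. So $E$ has a positive definite Hessian modulo a common shift of the angles, and it diverges at the boundary of the simplex. It has exactly one critical point modulo rotations, and this is non-degenerate. \emph{For all $N$, $\mu_i$ and $\beta_i$ there is therefore a balanced configuration in every cyclic order.} This is an analogue of Moulton's theorem on collinear central configurations \cite{Moulton}. For $N=2$ the points are antipodal, as in \cite{SDD}.

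Let $N\ge3$ and suppose that the pairs $(\mu_i,\beta_i)$ are distinct. Up to reversal there are $(N-1)!/2$ cyclic orders, and they give different solutions for small $\eps$. Otherwise, isometries matching the fields would converge to an isometry of the instanton matching the labelled centres. Such an isometry acts on the bolt as an element of $O(3)$, so it preserves the order up to reversal.

The centres need not be coplanar. For four identical holes $E$ is proportional to $\sum_{i<j}(1-t_{ij})^{-1}$, where $t_{ij}=p_i\cdot p_j$. The summand is increasing and strictly convex, and $\sum_{i<j}(t_{ij}+\frac13)=\frac12|\sum_ip_i|^2\ge0$. So $E$ exceeds its value on the regular tetrahedron by at least a positive multiple of $\sum_{i<j}(t_{ij}+\frac13)^2$. The $t_{ij}$ determine the tetrahedron to first order, up to rotations. It is therefore balanced, and it persists under any small change of the four masses and charges.

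For $N\ge3$ and small $\eps$, the only Killing fields of $h$ that preserve $\Phi$ are multiples of $\partial_\chi$. Suppose there were another one along a sequence $\eps\to0$. Normalize its one-jet at a fixed point to be a unit vector orthogonal to that of $\partial_\chi$. Its limit is a Killing field of the Taub-bolt instanton preserving the leading term of (\ref{Phi}), so it vanishes at every $p_i^0$. But the Killing fields of the instanton act on the bolt by rotations, with kernel spanned by $\partial_\chi$, and a non-trivial rotation fixes only two points. This is a contradiction. Our solutions thus lie outside the generalized Weyl class.

Another case of interest is that of large charges, which is accessible because $\eps_0$ does not depend on $\beta$. Take
\begin{equation}\label{large}
e^\beta=\eps^{-1},\qquad Q_i=\mu_ie^{2\beta_i},\qquad\mathcal H=1+\sum_iQ_iG_{p_i^0}.
\end{equation}
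Before the boost, (\ref{Phi}) gives $1+a_-=2\eps^2(\mathcal H-1)+o(\eps^2)$ and $a_+\to1$. The boost multiplies $(1+a_\pm)/(1-a_\pm)$ by $e^{2\beta}$. Afterwards $a_-\to1-2/\mathcal H$ and $a_+\to1$, while $Z\to0$. Away from the centres the solution therefore converges to
\begin{equation}\label{MP}
ds^2=-\mathcal H^{-2b}dt^2+\mathcal H^bh_{TB},\qquad\Psi=\sqrt{3b}\,(1-\mathcal H^{-1}),\qquad e^\phi=\mathcal H^{3\alpha b/2},
\end{equation}
where $h_{TB}$ is the Taub-bolt metric. For $\alpha=0$ this is the Majumdar-Papapetrou solution on the instanton. The $Q_i$ are arbitrary positive numbers and need not be small.

\subsection{Conserved charges and thermodynamics}

The field equations imply $\dv_h(e^{-2X}d\Psi)=0$ and $\Delta_hU=\frac13e^{-2X}|d\Psi|^2$. With $G_5$ the gravitational constant, the charge of the $i$-th black hole and the total Komar mass are
\[
\cQ_i=-\frac1{16\pi G_5}\oint_ie^{-2X}\partial_{\hat n}\Psi\,dA_h,\qquad M_K=\frac3{16\pi G_5}\oint_\infty\partial_{\hat n}U\,dA_h .
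\]
The current $dU-\frac13e^{-2X}\Psi\,d\Psi$ is conserved. The flux of $dU$ through a horizon of area $\mathcal A_i$ is $\kappa_i\mathcal A_i$. Integration gives the exact Smarr relation
\begin{equation}
2M_K=\sum_{i=1}^N\Big(\frac{3\kappa_i\mathcal A_i}{8\pi G_5}+2\Psi_i\cQ_i\Big),
\end{equation}
which extends the one found for two black holes in \cite{SDD}.

By (\ref{size}), the horizons of the seed are asymptotically round. The two transformations multiply their areas by exactly $A^3$ and $\Gamma_i^{3b/2}$. Using also (\ref{Phi}), we find
\begin{align}
\mathcal A_i&=16\pi^2A^3\eps^3\mu_i^{3/2}\cosh^{3b}(\beta+\beta_i)\,\big(1+o(1)\big),\\
\cQ_i&=\frac{\pi\sqrt{3b}\,A^2}{2G_5}\,\eps^2\mu_i\sinh2(\beta+\beta_i)+o(\eps^2).
\end{align}
The first formula is uniform in $\beta$, and the second holds for fixed $\beta$. In the latter regime the charges can have either sign.

Let us now set $\alpha=0$ and use the scaling (\ref{large}). From (\ref{data}) and (\ref{MP}),
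\begin{equation}\label{limits}
L\to\frac{16\pi}3,\qquad\cQ_i\to\frac{\pi Q_i}{\sqrt3\,G_5},\qquad\frac{\kappa_i}{\eps^2}\to\frac{2\sqrt3\,\mu_i}{Q_i^{3/2}},\qquad\mathcal A_i\to2\pi^2\Big(\frac{4Q_i}3\Big)^{3/2}.
\end{equation}
The horizons can thus be arbitrarily large compared with the KK circle.

The charges and temperatures can in fact be prescribed exactly. The limits of $G_5\cQ_i/L^2$ and $\kappa_iL/\eps^2$ define a diffeomorphism from the parameters $(\mu_i,\beta_i)$ onto $(0,\infty)^{2N}$. These quantities make sense even when $\lambda'\ne0$, if we evaluate $\mathcal F$ and $\cQ_i$ on fixed spheres and define $\kappa_i$ by (\ref{data}). The map
\[
(p,\mu_i,\beta_i)\longmapsto\big(\eps^{-4}\lambda'|_{\mathcal S},\ G_5\cQ_i/L^2,\ \kappa_iL/\eps^2\big)
\]
is then continuous. Near a balanced configuration it converges uniformly to a map whose Jacobian is block triangular and invertible. The degree argument of Section 4.2 can be applied to it as a whole, and a constant rescaling of the solution sets $L$ to any desired value. This proves the following.

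\medskip
\emph{In Einstein-Maxwell theory, fix any $N\geq2$, any length $L$, any positive charges $\cQ_i$, any positive numbers $\vartheta_i$ and any cyclic order. For all sufficiently small $T>0$ there is a regular static solution on the Taub-bolt instanton with circle length $L$, whose $N$ spherical black holes lie in that order and have exactly the charges $\cQ_i$ and the Hawking temperatures $T_i=\vartheta_iT$.}
\medskip

For $\vartheta_i=1$ all the black holes have the same temperature. By (\ref{limits}), the weights in (\ref{E}) are in this regime
\begin{equation}
c_{ij}\ \propto\ \cQ_i\cQ_j\big(T_i^2\cQ_i+T_j^2\cQ_j\big).
\end{equation}
The positions of extremal black holes are arbitrary, and this energy selects among them when the black holes are heated.

\section{Conclusions}

We have shown that the Taub-bolt instanton can hold any number of non-extremal spherical black holes in static equilibrium, with independent charges and for any dilaton coupling. The proof combines a gluing construction on the KK bubble with the Ehlers and Harrison transformations. The positions are governed by the energy (\ref{E}), which always has balanced configurations. In Einstein-Maxwell theory the black holes can have any charges of one sign, and hence any size, provided that they are cold enough.

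The net force between two of these black holes is always attractive, because $c_{ij}>0$. They can balance because they sit on a closed surface. Symmetry removes the force normal to the bolt, and along the bolt each black hole is pulled from all sides.

Unlike the two-black hole solution of \cite{SDD}, our solutions are not explicit. They also do not cover black holes that are both large and far from extremality, and we have made no claim about stability. It would be interesting to continue them to finite $\eps$, where neighbouring horizons may merge into the black ring of \cite{ring}. It would also be interesting to add rotation, and to treat instantons whose bolts are not homogeneous, where a self-force should appear in (\ref{force}).

\end{document}
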